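\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ord}{{\cal O}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\Wf}{{\cal W}}
\newcommand{\Dc}{{\cal D}}
\newcommand{\T}{{\sf T}}

\title{\bf Supersymmetric effective theories for light fields with large auxiliary fields and a heavy gravitino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heavy multiplets of mass $M$ are usually integrated out of $N=1$ theories by making the superpotential and the K\"ahler potential stationary. This is accurate only if the auxiliary fields and the gravitino mass are small in units of $M$. We give a manifestly supersymmetric and algebraic procedure that does not need these restrictions. One solves the derivative-free component equations of the heavy fields, promotes the solution to a superfield and, for chiral multiplets, restores chirality with an explicit formula. For every $k$ we obtain a local action for the unconstrained light multiplets which is exactly supersymmetric and agrees with the full tree-level effective action up to terms of order $2k$ in derivatives, with no expansion in the supersymmetry-breaking $F$ and $D$ terms. The Hessian of the heavy fields only has to be invertible. In supergravity one also expands in the gravitational auxiliary field, but this can be set to zero at a Minkowski vacuum by a K\"ahler transformation. The algebraic equations of the rigid case then apply for arbitrary $m_{3/2}/M$. A solvable no-scale model shows that the result cannot in general be rewritten as an ordinary two-derivative supergravity.
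\end{abstract}

\newpage

\section{Introduction}

Heavy multiplets can be removed from a supersymmetric theory in two ways. One can work with component fields and extremize the potential with respect to the heavy scalars. This requires nothing but a mass gap, but supersymmetry is no longer visible in the result. Alternatively, one can solve for the heavy superfields in terms of the light ones. This keeps supersymmetry manifest, but the known prescriptions are accurate only when the heavy multiplets hardly feel its breaking. Several situations of interest lie outside this regime, for instance multiplets with splittings comparable to their masses, or flux vacua where the moduli to be eliminated are not much heavier than the gravitino. It is then natural to ask whether the superfield method can be made as general as the component one.

The superfield method was developed for rigid theories in \cite{PD,CEW} and examined in supergravity in \cite{dA,GS1}. Its general form is due to Brizi, G\'omez-Reino and Scrucca \cite{BGS}. They weigh each term by its numbers of derivatives, fermions and auxiliary fields, $n=n_\partial+\frac12 n_\psi+n_F$, and show that the equations
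\begin{equation}
W_h=0\,,\qquad K_x=0 \label{old}
\end{equation}
for heavy chiral and vector superfields $\Phi^h$ and $V^x$ give all the terms with $n\le2$, with or without gravity. The other terms are negligible if derivatives, fermions, auxiliary fields and the gravitino mass $m_{3/2}$ are all small in units of the heavy mass $M$. As noted in \cite{GS2}, this approach misses the resummation of the auxiliary fields which the component method performs automatically. Higher powers of $1/M$ can be computed one by one \cite{CEW}, and have been summed in quadratic models \cite{DG}.

For $m_{3/2}\sim M$, the most general result we know of is that of Gallego \cite{Ga}, which builds on \cite{BDKV,AHS}. If the function $G=K+\ln|W|^2$ has the form $G_H+G_L+\epsilon\,G_{\rm mix}$, the fields of the first sector can be frozen at $G_h=0$ up to corrections of order $\epsilon^2$. Without this factorization the equation $G_h=0$ is not chiral and cannot be used \cite{BGS,Ga}, and one resorts to components, as in \cite{B}. Strongly broken theories can also be described by constrained superfields \cite{KS,DDF,CDF,CFL}, but supersymmetry is then realized non-linearly and the description is singular where the auxiliary fields vanish.

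Our starting point is that a rigid supersymmetry transformation can raise the number of space-time derivatives but never lower it. This is why $\partial_\mu\Phi=0$ is a supersymmetric condition, a fact used in \cite{BKY,Ci} to define effective potentials in superspace. An action truncated at a fixed number of derivatives is not supersymmetric. One can however look for an exactly supersymmetric action whose \emph{error} contains at least a given number of derivatives, and this does not require any expansion in the auxiliary fields.

The main result of this paper is the construction of such actions. Let $L_0$ be the derivative-free part of the off-shell Lagrangian, and let $\Hs$ be its Hessian with respect to all the components of the heavy multiplets. Consider a point where $L_0$ is stationary in these components and $\Hs$ is invertible. Near this point, and for every $k\ge1$, we find exactly chiral superfields $\Phi^h_k$ and real superfields $V^x_k$, built locally from the light ones. Substituting them in the original action gives an exactly supersymmetric action $S_k$ with
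\begin{equation}
S_k=S_*+\Ord_{2k}\,. \label{main}
\end{equation}
Here $S_*$ is the complete tree-level effective action, and $\Ord_{2k}$ stands for terms of order at least $2k$ in derivatives. The fields of the gravitational multiplet other than the vielbein, and those of unbroken gauge multiplets, are counted like derivatives. All the other auxiliary fields are treated exactly. One has to solve a single non-linear algebraic system, followed by $k-1$ linear steps.

The gravitino mass drops out of the assumptions for the following reason. The quantity that multiplies the gravitational corrections is the auxiliary field $U$ of the gravitational multiplet. It is of order $m_{3/2}$ when the matter auxiliary fields are small, but in general it depends on the K\"ahler gauge \cite{CDT}, and it vanishes for example in no-scale models \cite{LO}. In the gauge $W=1$ of \cite{CFGV}, and for $F$-term breaking, $U$ is proportional to the scalar potential. It then vanishes at every Minkowski vacuum, and the whole dependence on $m_{3/2}$ is carried by the matter auxiliary fields, which we do not expand.

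Sections 2 and 3 treat chiral multiplets without and with gravity. Sections 4 and 5 do the same for vector multiplets. Section 6 collects the results and their limitations.

\section{Heavy chiral multiplets in global supersymmetry}

We begin with a rigid theory of chiral superfields $\Phi^i=(\Phi^l,\Phi^h)$, of which the $\Phi^h$ are to be integrated out. We follow the conventions of \cite{WB}, denote derivatives of functions by lower indices, and set $\Delta=-\frac14D^2$, $\bar\Delta=-\frac14\bar D^2$. The Lagrangian and the heavy field equations are
\begin{gather}
{\cal L}=\int\! d^4\theta\,K+\Big(\int\! d^2\theta\,W+{\rm h.c.}\Big)\,,\\
W_h+\bar\Delta K_h=0\,. \label{exact}
\end{gather}
For any function $f(\Phi,\bar\Phi)$, the derivative-free part of $\Delta\bar\Delta f$ is
\begin{equation}
\T f=f_{i\bar\jmath}F^i\bar F^{\bar\jmath}
-\tfrac12 f_{ij\bar k}\,\psi^i\psi^j\bar F^{\bar k}
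-\tfrac12 f_{i\bar\jmath\bar k}\,F^i\bar\psi^{\bar\jmath}\bar\psi^{\bar k}
+\tfrac14 f_{ij\bar k\bar m}\,\psi^i\psi^j\bar\psi^{\bar k}\bar\psi^{\bar m}\,.
\end{equation}
The derivative-free part of the Lagrangian is thus
\begin{equation}
L_0=\T K+\big(W_iF^i-\tfrac12W_{ij}\psi^i\psi^j+{\rm h.c.}\big)\,. \label{L0}
\end{equation}
We write $\varphi^A$ for the heavy components $\phi^h,\psi^h,F^h$ and their conjugates. Their Euler--Lagrange expressions are
\begin{equation}
E_A=\partial_AL_0+\rho_A\,, \label{EA}
\end{equation}
where every term of $\rho_A$ contains a space-time derivative.

Our only assumption is that there is a constant bosonic configuration, which we call the reference point, where
\begin{equation}
\partial_AL_0=0\,,\qquad \Hs_{AB}=\partial_A\partial_BL_0\ \ \text{is invertible}\,. \label{hyp}
\end{equation}
The second condition refers to both the bosonic and the fermionic block. The values of the $F^i$ at this point are arbitrary.

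By a local expression we mean a smooth function, defined near the reference point, of the light fields and of finitely many of their derivatives. We also allow formal series of such functions with a growing number of derivatives. An expression has order $k$, and is denoted by $\Ord_k$, if its Taylor expansion in derivatives contains only terms with at least $k$ of them. Every local expression is the lowest component of a superfield, obtained by replacing $\phi^l,\psi^l_\alpha,F^l$ with $\Phi^l,D_\alpha\Phi^l/\sqrt2,\Delta\Phi^l$. Since spinor derivatives commute with $\partial_\mu$, all the components of this superfield are $\Ord_k$ if the lowest one is.

The first step is to solve the algebraic system
\begin{equation}
\partial_AL_0=0\,. \label{alg}
\end{equation}
In contrast with (\ref{old}), all the terms involving $K$ are kept here. By the implicit function theorem there is a unique solution $\varphi_1(\phi^l,\psi^l,F^l)$ near the reference point. It is polynomial in the fermions, and depends also on the conjugate fields. From now on $\Hs$ is evaluated on this solution. If $\varphi=\varphi_1+\Ord_1$ and $\eta=\Ord_k$ with $k\geq1$, eq.~(\ref{EA}) gives
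\begin{equation}
E_A[\varphi+\eta]=E_A[\varphi]+\Hs_{AB}\,\eta^B+\Ord_{k+1}\,. \label{lin}
\end{equation}
Since $E[\varphi_1]=\Ord_1$, it follows by induction that the sequence
\begin{equation}
\varphi_{k+1}=\varphi_k-\Hs^{-1}E[\varphi_k] \label{iter}
\end{equation}
satisfies $E[\varphi_k]=\Ord_k$ and $\varphi_{k+1}-\varphi_k=\Ord_k$. It therefore converges order by order to a formal solution $\varphi_*=\varphi_k+\Ord_k$ of the exact equations. By (\ref{lin}), this is the only formal solution starting with $\varphi_1$. The tree-level effective action is $S_*=S[\varphi_*]$.

We next show that $\varphi_*$ forms chiral multiplets. Let $\delta$ be a supersymmetry variation in the original theory, and let $\hat\delta$ be the variation of a local expression induced by that of the light fields. The action is invariant and the light fields transform among themselves. Hence $\delta E_A$ is linear in the $E_B$ and their derivatives, and it vanishes at $\varphi=\varphi_*$. On the other hand, $\hat\delta(E_A[\varphi_*])=0$ identically. The light fields contribute in the same way to these two variations, so that
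\begin{equation}
\eta=\hat\delta\varphi_*-\delta\varphi\big|_{\varphi_*}
\end{equation}
solves the linearized heavy equations. Its term of lowest order is then annihilated by $\Hs$, which implies $\eta=0$. The $\varphi_*$ are thus the components of formal chiral superfields $\Phi^h_*$, which solve (\ref{exact}).

Now let $Y^h_k$ be the superfield whose lowest component is $\phi^h_k$. It is a finite expression, and
\begin{equation}
Y^h_k=\Phi^h_*+\Ord_k\,. \label{Y}
\end{equation}
It cannot yet be substituted in the action, because it is chiral only up to terms $\Ord_k$. There are two ways to repair this without losing accuracy.

The first, which we call inversion, applies if $W_{hh'}$ is invertible at the reference point. We define $\Phi^h_k$ by
\begin{equation}
W_h(\Phi^l,\Phi^h_k)=-\bar\Delta\,K_h(\Phi^l,\bar\Phi^{\bar l},Y_k,\bar Y_k)\,. \label{inv}
\end{equation}
The right-hand side is exactly chiral for any $Y_k$. The solution is a holomorphic function of it and of the $\Phi^l$, and is therefore exactly chiral too. By (\ref{exact}) and (\ref{Y}), the right-hand side equals $W_h(\Phi^l,\Phi^h_*)+\Ord_k$. Hence $\Phi^h_k=\Phi^h_*+\Ord_k$.

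The second, which we call projection, applies if some scalar superfield $B$, built from the light fields and the $Y_k$, has $\bar\Delta B\ne0$ at the reference point. We then define\footnote{A ratio of this type, with $B$ a goldstino superfield, was used in \cite{CDF}.}
\begin{equation}
\Phi^h_k=\frac{\bar\Delta\,(B\,Y^h_k)}{\bar\Delta B}\,. \label{proj}
\end{equation}
This is a ratio of chiral superfields. Since $\bar\Delta(B\Phi^h_*)=\Phi^h_*\,\bar\Delta B$, we again have $\Phi^h_k=\Phi^h_*+\Ord_k$.

One of the two methods is always available. If some $F^i$ is non-zero at the reference point, we can take for $B$ the corresponding $\bar\Phi^{\bar l}$ or $\bar Y_k^{\bar h}$. If all the $F^i$ vanish, the fermionic block of $\Hs$ is $W_{hh'}$, which is invertible by (\ref{hyp}). Inversion has the advantage of being regular across the points where supersymmetry is restored.

We finally define $S_k=S[\Phi^l,\Phi^h_k]$. This action is exactly supersymmetric, because the $\Phi^h_k$ are chiral superfields. Their components are $\varphi_*+\eta$ with $\eta=\Ord_k$. In the expansion of $S[\varphi_*+\eta]$, the linear term is the integral of $\eta^AE_A[\varphi_*]=0$, and all the following terms contain at least two factors of $\eta$. Therefore
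\begin{equation}
S_k=S_*+\Ord_{2k}\,, \label{err}
\end{equation}
as always up to total derivatives in the Lagrangian. In summary, one solves (\ref{alg}), iterates (\ref{iter}) if more accuracy is wanted, and makes the result chiral with (\ref{inv}) or (\ref{proj}).

The content of the simplest action $S_1$ is best seen in components. The error is quadratic in $\eta=\Ord_1$. Lorentz invariance forbids scalars with one derivative and no fermions, so the purely bosonic error has at least four derivatives. Every other term in the error has at least two derivatives and two fermions. Thus $S_1$ reproduces all the terms of $S_*$ with
\begin{equation}
n_\partial+\tfrac12n_\psi\le2\,,
\end{equation}
whatever the value of $n_F$. After eliminating the $F^l$, these terms are precisely the usual component effective theory based on $\partial_hV=0$, since the order in which fields are eliminated is immaterial.

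Near a supersymmetric point, the prescription of \cite{BGS} is recovered by dropping the right-hand side of (\ref{inv}). Keeping it gives a gain also in their counting. The term of $\Phi^h_*$ with $n=1$ is proportional to $\bar\Delta K_h$, whose lowest component has no derivatives, so it is contained in $Y_1$. Then $Y_1-\Phi_*$ starts at $n=2$, $\Phi_1-\Phi_*$ starts at $n=3$, and the error in the action starts at $n=7$. Hence $S_1$ is exact for $n\le6$.

Let us now give the physical meaning of (\ref{hyp}). Take the reference point to be a vacuum. Choose normal coordinates, with $K_{i\bar\jmath}=\delta_{i\bar\jmath}$ and $K_{ij\bar k}=0$, and rotate them so that $W_{ij}$ is diagonal. The fermionic block of $\Hs$ is then the heavy fermion mass matrix $W_{hh'}$. The quadratic terms containing $\delta F^i$ are $|\delta F^i|^2+(W_{ij}\delta F^i\delta\phi^j+{\rm h.c.})$, so the $\delta F^l$ do not mix with the heavy fields. Eliminating the $\delta F^h$ from the bosonic block thus leaves minus the heavy block of the Hessian of $V$. Condition (\ref{hyp}) says only that the heavy fermions and scalars have non-singular mass matrices. Their masses need not be close to each other.

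As an example, take one heavy field $Z$ with
\begin{equation}
K=K_0+|Z-s|^2\,,\qquad W=W_0+\tfrac12\,\mu Z^2\,,
\end{equation}
where $K_0,W_0,s,\mu$ depend on the light fields and $s,\mu$ are holomorphic. Eq.~(\ref{exact}) reads $P=\bar\Delta(\bar s-\bar Z)$, with $P=\mu Z$. It implies that all the spinor derivatives of $P$ are $\Ord_1$. Setting $\sigma=\Delta s$ and $\beta=\Delta\mu^{-1}$, we find $\Delta Z=\beta P+\Ord_1$, and hence $P+\bar\beta\bar P=\bar\sigma+\Ord_1$. The solution and its chiral completion are
\begin{equation}
Y_1=\frac1\mu\,\frac{\bar\sigma-\bar\beta\sigma}{1-\beta\bar\beta}\,,\qquad
Z_1=\frac1\mu\,\bar\Delta(\bar s-\bar Y_1)\,.
\end{equation}
The contribution of $Z$ to the derivative-free Lagrangian is
\begin{equation}
P\bar P+{\rm Re}\,(\beta P^2)=\frac{\sigma\bar\sigma-{\rm Re}\,(\bar\beta\sigma^2)}{1-\beta\bar\beta}\,,
\end{equation}
whereas $W_Z=0$ gives only $\sigma\bar\sigma$. The bosonic part of $|\beta|$ is the relative mass splitting $|\mu_lF^l|/|\mu|^2$, which has been resummed. The pole at $|\beta|=1$ occurs where $\Hs$ degenerates, and shows that (\ref{hyp}) cannot be dropped.

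\section{Heavy chiral multiplets in local supersymmetry}

We now couple the theory to old minimal supergravity \cite{WB} and set $M_{\rm P}=1$. With $\Omega=-3e^{-K/3}$ and the curved operator $\bar\Delta=-\frac14(\bar\Dc^2-8R)$, the Lagrangian and the heavy field equations are
\begin{gather}
{\cal L}=\int\! d^2\Theta\;2{\cal E}\,\big(\tfrac12\bar\Delta\Omega+W\big)+{\rm h.c.}\,,\\
W_h+\bar\Delta\Omega_h=0\,. \label{exact2}
\end{gather}
The gravitational multiplet contains the vielbein, the gravitino $\psi_\mu$, and the auxiliary fields $b_\mu$ and $U$. We normalize the latter by $\bar U=2R|$, so that $U$ is the auxiliary field of the chiral compensator when its scalar is set to one. We do not go to the Einstein frame, and we include the whole multiplet among the light fields. These then still transform among themselves.

The order of a term is now defined as its total number of factors $\partial_\mu$, $\psi_\mu$, $b_\mu$ and $U$. The part of the Lagrangian of order zero is (\ref{L0}) with $K\to\Omega$, times the determinant of the vielbein, and we assume (\ref{hyp}) for it. Eqs.~(\ref{EA})--(\ref{iter}) then hold unchanged and define $\varphi_*$. The argument of section 2 also applies to transformations with a local parameter, and shows that $\varphi_*$ forms covariantly chiral superfields $\Phi^h_*$.

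Moreover, supersymmetry still does not lower the order. Indeed, each term in $\delta\psi_\mu$ contains a derivative, the spin connection, $b_\mu$ or $U$, and each term in $\delta U$ and $\delta b_\mu$ contains a gravitino \cite{WB}. It follows that the spinor derivatives of a supercovariant expression $\Ord_k$ are $\Ord_k$. Its vector derivatives, made of $\partial_\mu$, the spin connection and $\psi_\mu$ times a spinor derivative, are $\Ord_{k+1}$. The curvature superfields $R$, $G_a$, $W_{\alpha\beta\gamma}$ and all their derivatives are $\Ord_1$.

The solution $\varphi_1$ depends only on $\phi^l,\psi^l,F^l$ and their conjugates, so it directly defines a superfield $Y^h_1=\Phi^h_*+\Ord_1$. For $k>1$, we keep the iteration supercovariant by running it on superfields. Consider the left-hand side of (\ref{exact2}), its first and second spinor derivatives, and their conjugates. Using the superspace algebra, they can be expressed through $\Phi^h$, $\Dc_\alpha\Phi^h$, $\Dc^2\Phi^h$ and their conjugates, the vector derivatives of these, and light superfields. Up to normalization they take the form (\ref{EA}), with a vector derivative or a curvature in each term of $\rho_A$. We now treat the $\varphi^A$ in these expressions as independent superfields. By the previous paragraph, (\ref{lin}) remains true. Since $\varphi_*$ is a solution, (\ref{iter}) then produces superfields $\varphi_k=\varphi_*+\Ord_k$, and we call $Y^h_k$ the one that approximates $\Phi^h_*$.

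The curved $\bar\Delta$ maps every scalar superfield to a chiral one and commutes with multiplication by chiral superfields. Hence (\ref{inv}), with $K\to\Omega$, and (\ref{proj}) again give exactly chiral superfields $\Phi^h_k=\Phi^h_*+\Ord_k$. The action $S_k$ is locally supersymmetric and satisfies (\ref{err}).

This is useful only if $U$ is small on the configurations of interest. The bosonic Lagrangian for constant fields in flat space, with $b_\mu=0$, is
\begin{equation}
L=\Omega_{i\bar\jmath}F^i\bar F^{\bar\jmath}+\Omega\,U\bar U+\big(\Omega_iF^i\bar U+W_iF^i+3WU+{\rm h.c.}\big)\,. \label{LU}
\end{equation}
On the equations of motion of the auxiliary fields it equals $-e^{-2K/3}V$, where $V$ is the Einstein frame potential. It is the sum of a Hermitian form in $(F^i,U)$, a linear form and its conjugate, so its stationary value is that of the linear form:
\begin{equation}
3WU+W_iF^i=-e^{-2K/3}\,V\,. \label{key}
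\end{equation}

At a Minkowski vacuum with $W=0$, all the auxiliary fields vanish and inversion applies. If instead $W\neq0$, we make a K\"ahler transformation to the gauge $W=1$, $K=G$ before integrating anything out. The auxiliary field equations then give
\begin{equation}
U=-\tfrac13\,e^{-2G/3}\,V\,,\qquad F^i=-e^{G/3}G^i\,,\qquad \bar\Delta\Omega\,\big|=-3\,, \label{gauge}
\end{equation}
where $G^i=G^{i\bar\jmath}G_{\bar\jmath}$. The first relation shows that every Minkowski vacuum has $U=0$ and can serve as a reference point, however large $m_{3/2}=e^{G/2}$ is. The third, which is the equation of $U$, shows that we can project with $B=\Omega$. The prescription is thus
\begin{equation}
\Phi^h_k=\frac{\bar\Delta\,(\Omega\,Y^h_k)}{\bar\Delta\,\Omega}\,,\qquad
\Omega=-3\,e^{-G(\Phi^l,\bar\Phi^{\bar l},Y_k,\bar Y_k)/3}\,, \label{sugra}
\end{equation}
where $Y_1$ solves the \emph{rigid} system (\ref{alg}) with $L_0=\T\Omega$. It involves only $G$, and is therefore K\"ahler invariant.\footnote{For $m_{3/2}\ll M$ it is more convenient to use a gauge in which $W_i=0$ and $W_{hh'}$ is invertible at the vacuum. By (\ref{key}) one still has $U=0$ there, and one can use inversion.}

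This also clarifies the status of the equation $G_h=0$. In the gauge $W=1$, the exact equation (\ref{exact2}) is $\bar\Delta(\Omega\,G_h)=0$, so it is only the chiral projection of $G_h$ that has to vanish. When $G$ factorizes, the constant solution of $G_h=0$ satisfies it, and one recovers \cite{BDKV,AHS,Ga}. In general one has to use (\ref{sugra}).

Condition (\ref{hyp}) has the same meaning as in the rigid case. In normal coordinates, a Minkowski vacuum satisfies $G^iG_i=3$ and $G_{ij}G^j+G_i=0$. We can therefore diagonalize $G_{ij}$ by a unitary rotation in such a way that the goldstino direction $G_i$ is one of the axes. We keep this axis among the light fields, so that $G_h=G_{hl}=G_{h\bar l}=G_{ij\bar k}=0$. The fermionic block of $\Hs$ is $\Omega_{hh'\bar\jmath}\bar F^{\bar\jmath}=G_{hh'}$, which is the heavy fermion mass matrix in units of $m_{3/2}$. The terms of (\ref{LU}) that mix $\delta F^l$ or $\delta U$ with heavy fluctuations involve $\Omega_h$, $\Omega_{hl}$, $\Omega_{h\bar l}$, $\Omega_{hl\bar m}$, $\Omega_{h\bar l m}$ or their conjugates, and these all vanish. Eliminating $\delta F^h$ from the bosonic block thus gives again the heavy block of the scalar mass matrix, up to a non-zero factor. No relation between the heavy masses and $m_{3/2}$ is required.

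Let us now see what is reproduced in components. The error in (\ref{err}) is quadratic in quantities that vanish on constant bosonic configurations with $U=b_\mu=0$. The Minkowski vacua near the reference point are therefore exact vacua of every $S_k$. The action $S_2$ is exact through order three, which includes the Einstein term, the kinetic and mass terms of the gravitino, and the terms quadratic in $U$ and $b_\mu$.

In the bosonic sector $S_1$ is already sufficient. By Lorentz invariance its error has the schematic form $U^2+U\partial^2+\partial^4$, with $b_\mu$ counted as a derivative. The $U^2$ terms do not obstruct the elimination of the light auxiliary fields, because at the vacuum $\Omega_{l\bar m}$ has the single null vector $F^l$, which pairs only with $U$. Since $U$ is of order $V$, the potential is correct up to terms of order $V^2$, and the kinetic terms up to terms of order $V$. By Einstein's equations these errors are of the same size as four-derivative terms.

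One may ask whether the supercovariant derivatives in $S_k$ could be traded for a better choice of an ordinary function $G^{\rm eff}$. The following model shows that they cannot. Take a light field $T$ and a heavy field $Z$, with $W=1$ and
\begin{equation}
\Omega=-3(1+T+\bar T)+\bar ZZ+\tfrac12\big(c\,\bar TZ^2-\lambda\,\bar T^2Z+{\rm h.c.}\big)\,,
\end{equation}
where $c$ and $\lambda$ are real and non-zero. We have $\Omega_{T\bar T}=0$ and $\Omega_{Z\bar T}=cZ-\lambda\bar T$. Taking the determinant of $\Omega_{i\bar\jmath}=e^{-G/3}(G_{i\bar\jmath}-\frac13G_iG_{\bar\jmath})$, we find
\begin{equation}
V=\frac{3\,e^{5G/3}}{\det G_{i\bar\jmath}}\,\big|cZ-\lambda\bar T\big|^2\,.
\end{equation}
The Minkowski vacua form the \emph{anti-holomorphic} graph $Z=\lambda\bar T/c$. At the origin $G_{T\bar T}=3$, $G_{Z\bar Z}=1$, $G_T=-3$ and $G_{T\bar Z}=G_Z=0$. The heavy fermion mass is $M=|\nabla_ZG_Z|\,m_{3/2}=|c|\,m_{3/2}$, so that $m_{3/2}/M$ is arbitrary.

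Let $\psi$ and $F$ be the components of $T$, with $F=1$ at the origin. The system (\ref{alg}) reads
\begin{equation}
\bar F^Z+c\bar FZ=\lambda\big(\bar T\bar F-\tfrac12\bar\psi\bar\psi\big)\,,\qquad \bar F\psi^Z=0\,,\qquad \bar FF^Z=0\,.
\end{equation}
Its solution, and an exactly chiral superfield that agrees with it up to $\Ord_1$, are
\begin{equation}
Y_1=\frac\lambda c\Big(\bar T-\frac{\bar\psi\bar\psi}{2\bar F}\Big)\,,\qquad
Z_1=\frac{\lambda}{2c}\,\frac{\bar\Delta(\bar T^2)}{\bar\Delta\bar T}\,.
\end{equation}
Substituting $Z_1$ gives a locally supersymmetric action for $T$ with the exact flat direction and the exact metric on it. At the origin this metric is $ds^2=(3+\lambda^2/c^2)\,|dT|^2$. The gradient of the gravitino mass along the flat direction then has the squared norm
\begin{equation}
\|d\ln m_{3/2}\|^2=\frac{9}{3+\lambda^2/c^2}<3\,.
\end{equation}
This quantity does not depend on the choice of coordinates. In any ordinary supergravity of one chiral multiplet with vanishing potential it equals $G^TG_T=3$. No such theory can therefore reproduce both the metric and the gravitino mass. The mismatch is of order $\lambda^2m_{3/2}^2/M^2$, in agreement with the conclusion of \cite{BGS} that the ordinary form requires a light gravitino.

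\section{Heavy vector multiplets in global supersymmetry}

We now return to the rigid case and add vector superfields, which we take to be Abelian as in \cite{BGS}. With $\Wf^a_\alpha=\bar\Delta D_\alpha V^a$, the Lagrangian is
\begin{equation}
{\cal L}=\int\! d^4\theta\,K(\Phi,\bar\Phi,V)+\Big(\int\! d^2\theta\,\big(W+\tfrac14H_{ab}\Wf^a\Wf^b\big)+{\rm h.c.}\Big)\,.
\end{equation}
For each generator that is broken at the reference point, we fix the gauge by freezing one chiral superfield. The corresponding vector superfields become unconstrained, with components $c,\chi,N,A_\mu,\lambda,D$. We split them into heavy ones $V^x$ and light ones $V^r$, and assign order zero to all their components.

The multiplets $V^u$ of the unbroken generators are light. We keep them in the Wess--Zumino gauge, use gauge-covariant derivatives, and assign order one to $A^u_\mu$, $\lambda^u$ and $D^u$. These fields transform among themselves, so supersymmetry does not lower the order. We need $D^u=0$ at the reference point. At a vacuum this can be arranged, provided that the unbroken generators have no Fayet--Iliopoulos terms. It suffices to shift the $V^u$ by constant multiples of $V^x$ and $V^r$ so as to cancel their kinetic mixing at that point.

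The heavy field equations are
\begin{gather}
W_h+\tfrac14H_{ab,h}\Wf^a\Wf^b+\bar\Delta K_h=0\,,\label{ev1}\\
K_x-\tfrac12\big[D^\alpha(H_{xa}\Wf^a_\alpha)+{\rm h.c.}\big]=0\,. \label{ev2}
\end{gather}
We include the components of the $V^x$ among the $\varphi^A$, let $L_0$ be the Lagrangian of order zero, and assume (\ref{hyp}). The construction of $\varphi_k$ and $\varphi_*$ did not use the form of $L_0$, and goes through unchanged. Since the solution is unique, it is covariant under the unbroken gauge group. We define $V^x_k$ as the real superfield with lowest component $c^x_k$. It equals $V^x_*+\Ord_k$ and needs no completion, because $V^x$ obeys no constraint.

For the heavy chiral fields we proceed as before. If $W_{hh'}$ is invertible, we evaluate $K_h$ in (\ref{ev1}) on $Y_k$ and $V_k$, evaluate $\Wf^x$ on $V_k$, and solve the resulting chiral equation for the $\Phi^h_k$ appearing in the first two terms. If some $F^i$, $N^a$ or $D^a$ is non-zero at the reference point, we can project with $B$ equal to $\bar\Phi^{\bar l}$, $\bar Y^{\bar h}_k$, $V^a$ or $\bar\Wf^a\bar\Wf^a$. The field in question is neutral, since the reference point is invariant under the unbroken group.

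These two cases are again exhaustive. If all the auxiliary fields vanish, the scalars $\delta\phi^h$ and $\delta c^x$ enter the heavy quadratic Lagrangian only through $\delta F^h\,\delta W_h+{\rm h.c.}$ and $\delta D^x\,\delta K_x$. The matrix $K_{xy}$ is positive for broken generators. A null vector of $W_{hh'}$, supplemented by the $\delta c^x$ that keeps $K_x$ fixed, would then be a null vector of $\Hs$.

We conclude that $S_k=S[\Phi^h_k,V^x_k]$ is supersymmetric and gauge invariant, and that it satisfies (\ref{err}). The action $S_1$ has the exact potential and fermion mass terms. The field $A^x_\mu$ carries a Lorentz index and can be corrected at order one, so the complete two-derivative Lagrangian requires in general $S_2$.

The first step can be made very explicit when the only vector multiplets are the $V^x$, there are no heavy chiral multiplets, and $H_{xy}$ is constant and real. Eq.~(\ref{ev2}) then becomes
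\begin{equation}
K_x+2H_{xy}{\bf D}^y=0\,,\qquad {\bf D}^x=-\tfrac12D^\alpha\Wf^x_\alpha=2\Delta\bar\Delta V^x+\Ord_1\,.
\end{equation}
Let $v^x(\Phi,\bar\Phi,\xi)$ be the solution of $K_x=-2H_{xy}\xi^y$. This is the prescription (\ref{old}) in the presence of Fayet--Iliopoulos parameters $\xi$. The exact solution satisfies $V^x_*=v^x(\Phi,\bar\Phi,{\bf D}_*)$. The spinor derivatives of ${\bf D}$ are space-time derivatives of the gaugino, so ${\bf D}$ can be treated as a constant up to $\Ord_1$. Therefore
\begin{equation}
V^x_1=v^x(\Phi,\bar\Phi,\xi)\,,\qquad \xi^x=2\,\T v^x(\Phi,\bar\Phi,\xi)\,, \label{xi}
\end{equation}
where $\T$ acts at fixed $\xi$. The second relation is an algebraic equation for one real superfield per generator. It is solvable wherever $1-2\,\T\partial_\xi v$ is invertible, and it resums the $D$-terms induced by the $F$-terms. Setting $\xi=0$ gives back $K_x=0$.

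For example, if $K=K_0+\frac12\kappa\,(V-s)^2$, with real functions $K_0$, $\kappa$ and $s$ of the light fields, then $v=s-2H\xi/\kappa$. The solution of (\ref{xi}), and the resulting addition to the derivative-free Lagrangian of the light fields, are
\begin{equation}
\xi=\frac{2\,\T s}{1+4H\,\T\kappa^{-1}}\,,\qquad \delta L_0=\frac{2H\,(\T s)^2}{1+4H\,\T\kappa^{-1}}\,.
\end{equation}

\section{Heavy vector multiplets in local supersymmetry}

The last case is the gauged theory coupled to gravity. We combine the countings of sections 3 and 4, so that $\partial_\mu$, $\psi_\mu$, $b_\mu$, $U$ and the fields of the $V^u$ have order one. The Lagrangian of order zero is that of section 4 with $K\to\Omega$. The variation of each field of order one is $\Ord_1$, and the light multiplets transform among themselves. The supercovariant iteration of section 3 can thus be applied to the components of the curved versions of (\ref{ev1}) and (\ref{ev2}). It gives $V^x_k$ and, after completion, $\Phi^h_k$, and (\ref{err}) follows as before.

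It remains to arrange that $U=0$ at a given Minkowski vacuum. If $W=0$ there, all the auxiliary fields vanish. If $W\ne0$ we go to the gauge $W=1$. The Lagrangian (\ref{LU}) is now extended in two ways. The $N^a$ join $F^i$ and $U$ in the Hermitian form, and there are the separate terms $\frac12\Omega_aD^a+\frac12{\rm Re}H_{ab}D^aD^b$. The argument leading to (\ref{key}) gives
\begin{equation}
3U=\tfrac12\,{\rm Re}H_{ab}D^aD^b-e^{-2G/3}\,V\,,
\end{equation}
and $\bar\Delta\Omega|=-3$ still holds. If the $D^a$ vanish at the vacuum, then $U=0$ and we can use (\ref{sugra}), with $\Omega$ evaluated also on $V^x_k$.

If some $D^a$ is non-zero, one more step is needed. For any chiral superfield $X$, the action is unchanged under $K\to K+X+\bar X$ and $W\to We^{-X}$, combined with a super-Weyl transformation of the gravitational multiplet \cite{WB}. At a bosonic point where $X$ vanishes, this transformation acts as
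\begin{equation}
U\to U'=U+\tfrac13F_X\,.
\end{equation}
We apply our construction to the transformed action, with $X$ regarded as an additional light multiplet. This is allowed because we never used the invertibility of the light K\"ahler metric in deriving (\ref{err}). The Hessian $\Hs$ is that of the untransformed theory, taken at the actual value of $U$, and the order is counted with the transformed gravitational fields.

We then substitute for $X$ a chiral superfield made of the light ones. If some $F^l\neq0$, we take $X=\alpha(\Phi^l-\langle\phi^l\rangle)$, for which $F_X=\alpha F^l$. If some $D^r\ne0$, we can take $X=\alpha\,\Wf^r\Wf^r$, for which $F_X=\alpha(D^r)^2$. In both cases the constant $\alpha$ can be chosen to give $U'=0$ at the vacuum. The substitution preserves local supersymmetry, and it leaves at least $2k$ factors of order one in each term of the error. The result thus extends to vacua with $D$-term breaking, as long as one multiplet with a non-zero $F$ or $D$ is kept among the light ones.

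\section{Conclusions}

We have shown that heavy chiral and vector multiplets can be integrated out in a manifestly supersymmetric way without assuming that the supersymmetry-breaking auxiliary fields or the gravitino mass are small. The equations $W_h=0$ and $K_x=0$ are replaced by the stationarity of the whole derivative-free Lagrangian, followed by a chiral completion:
\begin{equation}
\partial_AL_0=0\quad\Rightarrow\quad Y^h\,,\ V^x\,;\qquad
W_h=-\bar\Delta K_h(Y)\quad\text{or}\quad \Phi^h=\frac{\bar\Delta(BY^h)}{\bar\Delta B}\,.
\end{equation}
In the presence of gauge fields, the first completion includes the extra term shown in (\ref{ev1}). The resulting action is exactly supersymmetric, and each linear step (\ref{iter}) improves it by two orders in derivatives. The smallness conditions of \cite{BGS} on fermions, auxiliary fields and $m_{3/2}$, and the factorization condition of \cite{Ga}, are replaced by the invertibility of the heavy Hessian. In supergravity the algebraic system is that of the rigid theory with $K\to-3e^{-K/3}$. At this level, integrating out and coupling to gravity therefore commute even when $m_{3/2}$ is comparable to $M$.

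The price is that the action contains supercovariant derivatives, and the model of section 3 shows that this is unavoidable in general. Its higher-derivative terms are there to complete the multiplets, and must be treated perturbatively. When the gravitino is as heavy as the fields that have been removed, it is kept in the action so that local supersymmetry stays manifest, although it is not excited at low energy.

Our statements are classical and hold order by order in the derivative expansion, about whose convergence we make no claim. The expansion is around flat space, so supersymmetric anti-de Sitter vacua with curvature of order $M^2$ are not covered. We have also excluded Fayet--Iliopoulos terms for unbroken generators. It would be interesting to see whether loop corrections, whose dependence on the auxiliary fields can be studied as in \cite{BKY}, can be included in a similar way.

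\end{document}
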